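\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\loc}{\operatorname{loc}}

\title{Cliques in optimally pseudorandom algebraic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimally pseudorandom $K_k$-free graphs of density $\Theta(n^{-1/(2k-3)})$ exist for $k=3,4$ and have been conjectured to exist for all $k$. For $k\geq4$, the densest published examples arise by deleting vertices and edges from an optimally pseudorandom graph defined by an irreducible hypersurface over a finite field. We show that every such construction, with arbitrary deletions that keep a positive proportion, has density $O(n^{-1/(k+349)})$. This matches the density $n^{-1/(k-1)}$ of Bishnoi, Ihringer, and Pepe up to the additive constant. We obtain the same threshold for arbitrary graphs without unusually large common neighborhoods.
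\end{abstract}

\section{Introduction}

Let $A$ be the adjacency matrix of a graph of order $n$, and let $J$ be the all-ones matrix. We call the graph \textit{optimally pseudorandom} of \textit{density} $p$ if $\|A-pJ\|=O(\sqrt{pn})$. For $d$-regular graphs and $p=d/n$, this is the usual condition $\lambda=O(\sqrt d)$ on the nontrivial eigenvalues, see \cite{KS}.

If such a graph is $K_k$-free, then the expander-mixing lemma gives
\begin{align}
 p=O\left(n^{-\frac{1}{2k-3}}\right).\label{eq:mix}
\end{align}
Alon \cite{Alon} attained this bound for $k=3$. Recently, Han, Ihringer, and Van Maldeghem \cite{HIV} attained it for $k=4$ with the split Cayley hexagon. For large $k$, Alon and Krivelevich \cite{AK} reached $p=\Theta(n^{-1/(k-2)})$, and Bishnoi, Ihringer, and Pepe \cite{BIP} reached $p=\Theta(n^{-1/(k-1)})$. It is widely believed that \eqref{eq:mix} is always tight, see \cite{Morris}, and both \cite{BIP} and \cite{HIV} suggest looking for further examples in finite geometry. Here we determine, up to an additive constant in $k$, how far this approach can go.

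\begin{Definition}
For infinitely many prime powers $q$, let $X$ be a quasi-projective variety of fixed dimension $N$ over $\F_q$, and let $D\subset X\times X$ be a symmetric closed subvariety of dimension $2N-1$ over $\F_q$. Suppose that both are geometrically irreducible, and that they are given by boundedly many polynomials of bounded degree in boundedly many variables. The graph with vertex set $X(\F_q)$ and adjacency relation $D(\F_q)$, loops allowed, is an \textit{algebraic graph of dimension $N$}.
\end{Definition}

Such a graph has $(1+o(1))q^N$ vertices and density $(1+o(1))/q$.

\begin{Theorem}\label{thm:main}
Let $\Gamma$ be an optimally pseudorandom algebraic graph of dimension $N$. Let $G$ be an optimally pseudorandom simple subgraph of $\Gamma$ with a positive proportion of its vertices and edges. Then $G$ contains $K_{N-350}$ for large $q$. In particular, if $G$ is $K_k$-free of order $n$ and density $p$, then
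\[
 p=O\left(n^{-\frac1{k+349}}\right).
\]
\end{Theorem}

The subgraph $G$ need not have any algebraic description. The graphs in \cite{AK,BIP} are covered, with $\Gamma$ a polarity graph of $\mathrm{PG}(N,q)$. So is the graph in \cite{HIV}, where $N=5$ and $\Gamma$ joins points of the hexagon at distance at most $4$ in the incidence graph. As \cite{BIP} has $N=k-1$, the largest $N$ that admits a $K_k$-free $G$ is $k+O(1)$, rather than $2k-3$. Thus, no construction of this kind attains \eqref{eq:mix} for $k\geq353$. We have not optimized the constants, and we do not settle the conjecture for arbitrary graphs.

Our second result needs no algebraic structure.

\begin{Theorem}\label{thm:codeg}
Fix $k$. Let $G$ be an optimally pseudorandom simple graph of order $n$ and density $p=o(1)$ with $p=\Omega(n^{-1/(k+350)})$. Suppose that any $j\leq k$ distinct vertices have $O(p^jn)$ common neighbors. Then $G$ contains at least $(1-o(1))p^{\binom k2}n^k$ labeled copies of $K_k$.
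\end{Theorem}

For instance, the projective norm graph $\mathrm{NG}(q,t)$ is optimally pseudorandom \cite{Szabo} and $K_{t,(t-1)!+1}$-free \cite{ARS}, with order about $q^t$ and density about $1/q$. By averaging, any $j\leq t$ of its vertices have $O(q^{t-j})$ common neighbors. Hence, Theorem \ref{thm:codeg} applies for $k\leq t-350$. The clique counts in \cite{AS,BMRS} cover $k\leq(t+2)/2$ and $k\leq 4$.

We build a clique one vertex at a time. The proof of \eqref{eq:mix} allows the normalized second eigenvalue of the common neighborhood to grow by a factor $q$ in each step. In \S\ref{sec:spec} we show that the average growth is at most $\sqrt q$, unless there are many \textit{twins}, that is, pairs with unusually many common neighbors. In \S\ref{sec:var} we show that twins in an algebraic graph form large dense multipartite subgraphs. These supply the missing vertices in \S\ref{sec:end}. Our use of ultraproducts and the Lang--Weil bound follows Tao's proof of the algebraic regularity lemma \cite{Tao}.

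\section{The setting}

All asymptotics are for $q\to\infty$. We write $a\lessapprox b$ for $a\leq b(\log q)^{O(1)}$. \textit{Almost all} means all but a proportion $o(1)$, and \textit{a.a.s.}\ means with probability $1-o(1)$.

Consider a graph, loops allowed, and a parameter $p=\Theta(1/q)$. Put $W=A/p$ and $B=W-1$, and let $\cN(K)$ denote the common neighborhood of $K$. We give each vertex set $U$ the uniform probability measure and let kernels act on $L^2(U)$. Functions act by multiplication. The operator norm is $\|\cdot\|$, and the Hilbert--Schmidt norm, which is the $L^2$-norm of the kernel, is $\|\cdot\|_2$. Let $B_U$ be the operator with kernel $B$. With averages over $z\in U$, put
\[
 \delta(x)=\E_zW(x,z),\qquad c(x,y)=\E_zW(x,z)W(y,z),
\]
\[
 \Delta(x,y)=B_U^2(x,y)=c(x,y)-\delta(x)-\delta(y)+1,\qquad t(U)=\E\Delta^2=\tr B_U^4 .
\]
Then $B=O(q)$ and $\Delta=O(q^2)$ pointwise, and $\|B_U\|^4\leq t(U)$. If $U'\subseteq U$, then $B_{U'}$ is $|U|/|U'|$ times a compression of $B_U$. An optimally pseudorandom graph on a set $V$ of $n$ vertices satisfies
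\begin{align}
 \|B_V\|^2=O(q/n),\qquad t(V)\leq\|B_V\|^2\|B_V\|_2^2=O(q^3/n).\label{eq:start}
\end{align}
We will need the standard counting lemma in the following form.

\begin{Lemma}\label{lem:count}
Let $H$ be a fixed graph on $[s]$, and let $g_1,\ldots,g_s$ be nonnegative functions on $U$ of size $O(q^a)$. If $\varepsilon=\|B_U\|q^{s+a-2}=O(1)$, then
\[
 \E_{v\in U^s}\prod_{il\in H}W(v_i,v_l)\prod_ig_i(v_i)=\prod_i\E g_i+O\Big(\varepsilon\prod_i(1+\E g_i)\Big).
\]
\end{Lemma}
\begin{proof}
We use induction on $s$ and remove the edges one by one. To remove $il$, fix the other $s-2$ variables. The change is a nonnegative weight times $\langle h_i,B_Uh_l\rangle$, where $h_i,h_l$ are nonnegative and $O(q^{s+a-2})$. This inner product is $O(\varepsilon)(\E h_i+\E h_l)$. Averaging over the other variables gives the corresponding counts for $H-l$ and $H-i$, which are bounded by induction.
\end{proof}

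For $K=(v_1,\ldots,v_i)\in U^i$, put $\omega_K=\prod_{a<b}W(v_a,v_b)$ and $f_K=\prod_aW(v_a,\cdot)$. Thus, $f_K$ is $p^{-i}$ times the indicator of $\cN(K)$.

\begin{Definition}
A \textit{run} of length $j$ from $U$ consists of random vertices $v_1,\ldots,v_j$ and sets $U\supseteq U_0\supseteq\dots\supseteq U_j$ with the following properties. The set $U_i$ is determined by $v_1,\ldots,v_i$. For $i\geq1$, the vertex $v_i$ is uniform in $U_{i-1}$, and $U_i\subseteq\cN(v_i)$. A.a.s., $|U_i|=(1+o(1))p^i|U|$ and $t(U_i)\leq q^{-100}$ for all $i$.
\end{Definition}

Let $v_{j+1}$ be uniform in $U_j$. Outside an event of probability $o(1)$, each outcome $K=(v_1,\ldots,v_i)$ with $i\leq j+1$ is a clique and has probability
\begin{align}
 (1+o(1))\,p^{-\binom i2}|U|^{-i}=(1+o(1))\,\omega_K|U|^{-i}.\label{eq:law}
\end{align}

\section{The spectrum}\label{sec:spec}

Fix a constant $c_0$. We call $x,y\in U$ \textit{twins} if $c(x,y)>c_0$, where $x=y$ is allowed. Put $w=44$.

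\begin{Proposition}\label{prop:window}
Let $\theta\leq q^{-212}$. Suppose that $t(U)=O(\theta)$ and that the proportion of twins among all pairs in $U$ is $O(q^{-3w}\theta)$. Then there is a run of length $w$ from $U$ in which a.a.s.\ $t(U_i)\leq q^w\theta$ for all $i$.
\end{Proposition}

The main step is the next lemma. Its bound does not grow with $i$.

\begin{Lemma}\label{lem:tame}
Under these hypotheses, let $0\leq i\leq w$. For almost all cliques $K\in U^i$, the set $U\cap\cN(K)$ has size $(1+o(1))p^i|U|$, and almost all of its vertices lie in a subset $U_K$ with the following property. For every $U'\subseteq U_K$ with $|U'|\geq|U_K|/2$, the proportion of pairs in $U'$ with $|B_{U'}^2(x,y)|>q^{-2}$ is $\lessapprox q^{35}\theta$.
\end{Lemma}
\begin{proof}
Put $\tau=q^{-9}$ and $\rho=q\tau^{-3/2}\theta^{1/2}$, and write $f=f_K$ and $\phi=f-1$. As $\|B_U\|q^w=O(\tau)$, Lemma \ref{lem:count} gives $\E_K\omega_K=1+O(\tau)$. By a second moment computation, it also shows that any fixed set containing almost all of $U$ meets $\cN(K)$ in $(1+o(1))p^i|U|$ vertices for almost all cliques $K$.

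Define $\sigma(x,y)=q^w$ for twins, $\sigma(x,y)=1$ for all other pairs with $|\Delta(x,y)|>\tau$, and $\sigma(x,y)=0$ otherwise. Then $\E\sigma^3=O(\theta/\tau^2)$. Moreover, $\E(\delta-1)^2\leq\|B_U\|^2=o(\tau^2)$. Hence, there is a set $U^0$ containing almost all of $U$ whose vertices satisfy
\[
 |\delta(x)-1|\leq\tau,\qquad \E_y\sigma(x,y)^3\lessapprox\theta/\tau^2 .
\]
For $x,y\in U^0$ we have $c(x,y)=O(q)$, and $c(x,y)=1+O(\tau)$ if $\sigma(x,y)=0$. Lemma \ref{lem:count} with weights $W(x,\cdot)W(y,\cdot)$ and $W(x,\cdot)$ now gives
\begin{align}
 \E_K\omega_Kf(x)f(y)=O(1+\sigma(x,y)),\qquad \E_K\omega_K\phi(x)\phi(y)=O(\tau+\sigma(x,y)).\label{eq:corr}
\end{align}

\textit{A decomposition.} Let $B_0=1_{U^0}B_U1_{U^0}$, and let $T_+$ denote the positive part of a symmetric operator $T$. Among the symmetric kernels $R$ supported on the pairs in $U^0$ with $\sigma\neq0$, choose one that minimizes
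\[
 \|(B_0-R)_+\|_2^2+\tau\,\E(R^2/\sigma).
\]
Put $S=(B_0-R)_+$, so that $S\succeq0$ and $B_0\preceq R+S$. The gradient of $\|T_+\|_2^2$ is $2T_+$. Thus, $S=\tau R/\sigma$ on the pairs in $U^0$ with $\sigma\neq0$. Comparing with $R=0$ shows that the minimum is $O(q^2)$. Therefore,
\begin{align}
 \E(R^2/\sigma)=O(q^2/\tau),\qquad \E\,S^2(\tau+\sigma)=O(q^2\tau).\label{eq:RS}
\end{align}
There is a set $U^1$ containing almost all of $U^0$ whose vertices satisfy $\E_y(R^2/\sigma)(x,y)\lessapprox q^2/\tau$. By Cauchy--Schwarz,
\begin{align}
 \E_y|R(x,y)|\sigma(x,y)\lessapprox\rho\quad\text{for }x\in U^1.\label{eq:row}
\end{align}
Similarly, $(Ru)(y)^2\leq\E_x\sigma(x,y)\cdot\E_x(R^2/\sigma)(x,y)u(x)^2$. Averaging over $y$ gives $\|R1_{U^1}\|\lessapprox\rho$.

Call a symmetric operator $T$ \textit{small} if $T\preceq\rho'I+E$ with $0\leq\rho'\lessapprox\rho$ and $\|E\|_2\lessapprox q\tau^{1/2}$. By Weyl's inequality, this is a condition on the positive eigenvalues of $T$ only. It is preserved under sums and compressions.

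\textit{The operator $S$.} Let $S_1=1_{U^1}S1_{U^1}$. As $S^2\preceq(B_0-R)^2$, we have $\|S_1u\|\leq\|B_U1_{U^1}u\|+\|R1_{U^1}u\|$. By the min-max principle, the $l$-th singular value of $S_1$ exceeds that of $B_U$ by at most $\|R1_{U^1}\|$. The squares of the singular values of $B_U$ above $\rho$ sum to at most $t(U)/\rho^2=O(\tau)$. Hence, $S_1$ is small.

The operator $f^{1/2}S_1f^{1/2}$ has the same nonzero eigenvalues as $S_1^{1/2}fS_1^{1/2}=S_1+S_1^{1/2}\phi S_1^{1/2}$. By \eqref{eq:corr} and \eqref{eq:RS},
\[
 \E_K\omega_K\|S_1^{1/2}\phi S_1^{1/2}\|_2^2=\E_{x,y}S_1(x,y)^2\,\E_K\omega_K\phi(x)\phi(y)=O(q^2\tau).
\]
Thus, $f^{1/2}S_1f^{1/2}$ is small for almost all $K$.

\textit{The operator $R$.} By \eqref{eq:corr} and \eqref{eq:row},
\[
 \E_K\omega_K\,\E_{x,y}1_{U^1}(x)f(x)|R(x,y)|f(y)\lessapprox\rho .
\]
For almost all $K$, therefore, almost all $x\in U^1\cap\cN(K)$ satisfy $\E_y|R(x,y)|f(y)\lessapprox\rho$. Let $U^2$ be the set of these $x$. By the Schur test, the compression of $f^{1/2}Rf^{1/2}$ to $U^2$ has norm $\lessapprox\rho$.

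\textit{Conclusion.} The compression of $f^{1/2}B_0f^{1/2}$ to $U^2$ is $(1+o(1))B_{U^2}$. As $B_0\preceq R+S$, the operator $B_{U^2}$ is small. Repeat the argument for $-B_0$ and replace $U^2$ by the intersection of the two sets obtained. Truncating eigenvalues, we get
\[
 B_{U^2}=\hat B+E,\qquad\|\hat B\|\lessapprox\rho,\qquad\|E\|_2\lessapprox q^{-7/2}.
\]
Almost all rows of $E$ have $L^2$-norm $\lessapprox q^{-7/2}$. Let $U_K$ be the set of these rows. The bounds persist, up to constants, when we restrict the kernels to $U'$. There, every entry of $B_{U'}^2-\hat B^2=EB_{U'}+\hat BE$ is $\lessapprox q^{-5/2}$ in absolute value. Hence, the proportion in question is at most
\[
 4q^4\|\hat B^2\|_2^2\leq4q^4\|\hat B\|^2\|\hat B\|_2^2\lessapprox q^6\rho^2=q^{35}\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:window}]
We construct the run so that a.a.s.\ $U_i\subseteq U_K$ for $K=(v_1,\ldots,v_i)$, and $t(U_i)\lessapprox q^{43}\theta$. Start with $U_0=U_\emptyset$. Given $U_i$, work in $L^2(U_i)$ and write $B=B_{U_i}$. Let $U^*$ be the set of vertices with $\delta\leq2$. For $v\in U_i$, put $f=W(v,\cdot)$, $\phi=f-1$, and $T=f^{1/2}Bf^{1/2}$. Then
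\[
 T^2=f^{1/2}\Delta f^{1/2}+f^{1/2}B\phi Bf^{1/2},
\]
and so
\[
 \tr(1_{U^*}T1_{U^*})^4\leq\|1_{U^*}T^21_{U^*}\|_2^2\leq2\|1_{U^*}f^{1/2}\Delta f^{1/2}1_{U^*}\|_2^2+O(q^2)\|B\phi B\|_2^2 .
\]
Average over $v$. We have $\E_vf(x)f(y)=c(x,y)\leq|\Delta(x,y)|+3$ on $U^*$, and $\E_v\|B\phi B\|_2^2=\E\Delta^3$. Splitting the pairs at $|\Delta|=q^{-2}$ and using Lemma \ref{lem:tame}, the average is
\[
 O\big(t(U_i)+q^2\,\E|\Delta|^3\big)\lessapprox t(U_i)+q^8\cdot q^{35}\theta\lessapprox q^{43}\theta .
\]
As $\|B\|=o(1)$, almost all $v$ have $(1+o(1))p|U_i|$ neighbors in $U^*$, and for these $1_{U^*}T1_{U^*}$ acts as $(1+o(1))B_{U^*\cap\cN(v)}$. Thus, a.a.s.\ $t(U^*\cap\cN(v_{i+1}))\lessapprox q^{43}\theta$.

By \eqref{eq:law}, Lemma \ref{lem:tame} a.a.s.\ applies to $K'=(v_1,\ldots,v_{i+1})$. Both $U_{K'}$ and $U^*\cap\cN(v_{i+1})$ then contain almost all of $U\cap\cN(K')$. Let $U_{i+1}$ be their intersection.
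\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codeg}]
Put $q=1/p$ and $\theta_j=q^{j-k-218}$. By \eqref{eq:start}, $t(V)=O(\theta_0)$. Suppose that we have a run of length $j\leq k-2$ with $t(U_j)=O(\theta_j)$ a.a.s. If $c_0$ is large, then distinct vertices of $U_j$ are not twins. So the proportion of twins is at most $1/|U_j|=O(q^{-3w}\theta_j)$. Proposition \ref{prop:window} extends the run by $w$ steps, with $t(U_{j+w})\leq\theta_{j+w}$. Repeating this, we obtain a run of length at least $k-1$. Now \eqref{eq:law} with $i=k$ gives the count.
\end{proof}

\section{The varieties of cliques}\label{sec:var}

As a warm-up, consider the collinearity graph of a symplectic polar space in $\mathrm{PG}(N,q)$. A typical clique $x_1,\ldots,x_m$ has the same common neighbors as any other basis of its span. Over $x_1,\ldots,x_{m-1}$, the vertex $x_m$ therefore has about $q^{m-1}$ twins, and runs stop near $m=N/2$. However, the span itself is a clique of size about $q^{m-1}$. We show that something similar always happens.

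Let $\Gamma$ and $G$ be as in Theorem \ref{thm:main}, and suppose that the theorem fails for infinitely many $q$. Fix a nonprincipal ultrafilter on these $q$, and let $\F$ be the ultraproduct of the fields $\F_q$. It is a perfect field. Varieties over $\F$ correspond to families of bounded complexity over the $\F_q$, with the same dimension and geometric irreducibility, see \cite{Tao}. From now on, asymptotics are taken along the ultrafilter. We use three standard facts.
\begin{enumerate}
\item[(A)] A variety of dimension $e$ has $O(q^e)$ rational points, and $(1+o(1))q^e$ if it is geometrically irreducible \cite{LW}.
\item[(B)] Every variety has the same rational points as a finite union of geometrically irreducible subvarieties over $\F$, namely the components of the closure of its $\F$-points. We call these its \textit{rational components}.
\item[(C)] Under a dominant map of geometrically irreducible varieties, the preimage of almost all rational points contains almost all rational points. This follows from (A) and the theorem on generic fibers.
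\end{enumerate}

Throughout this section, suppose that $\Gamma$ and $G$ both have runs of length $j$ from their whole vertex sets. In each, let $(v_{j+1},v_{j+2})$ be a uniformly random ordered edge of $U_j$. Put $e_i=iN-\binom i2$, let $Y_0$ be a point, and let $Y_1=X$. Two distributions are \textit{close} if their total variation distance is $o(1)$.

\begin{Lemma}\label{lem:Y}
For $2\leq i\leq j+2$, the variety
\[
 E_i=\{(K,x,y):(K,x),(K,y)\in Y_{i-1},\ (x,y)\in D\}
\]
has a unique rational component $Y_i$ of largest dimension among those that dominate $Y_{i-1}$ under both projections. It has dimension $e_i$ and is invariant under permuting the coordinates. In $\Gamma$, the distribution of $(v_1,\ldots,v_i)$ is close to uniform on $Y_i(\F_q)$. In $G$, it is close to uniform on a subset of $Y_i(\F_q)$ of positive density.
\end{Lemma}
\begin{proof}
We use induction on $i$; the statements on distributions are clear for $i=1$. Let $K=(v_1,\ldots,v_{i-2})$ range over the typical outcomes, and let $U=U_{i-2}$. In $\Gamma$, the pairs $(K,x)$ with $x\in U$ agree with $Y_{i-1}(\F_q)$ up to a negligible set. As $\|B_U\|=o(1)$, there are $(1+o(1))q^{e_i}$ triples $(K,x,y)$ with $xy$ an edge in $U$, and $(v_1,\ldots,v_i)$ is close to uniform on them. For the same reason, almost none of them has $(K,x)$ or $(K,y)$ in a given negligible set. Hence, almost all of them lie on components that dominate under both projections. Conversely, by (C), almost all rational points of such a component are among our triples. By (A), exactly one of these components has dimension $e_i$, and the others are smaller.

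In $G$, there are $\Theta(q^{e_i})$ triples. Again, almost all of them lie on components that dominate under both projections, and thus on $Y_i$.

By uniqueness, $Y_i$ is invariant under permuting the first $i-2$ coordinates and under swapping the last two. If $i\geq3$, then by Lemma \ref{lem:count} the triple $(v_{i-2},v_{i-1},v_i)$ is close to a uniformly random triangle in $U_{i-3}$. So $Y_i$ is also invariant under permuting the last three coordinates. These permutations generate the symmetric group.
\end{proof}

Note that the $Y_i$ do not depend on the runs. We take generic points over $\F$ in a large algebraically closed field. For tuples $a,b$, let $\td(a/b)$ be the transcendence degree of $\F(a,b)$ over $\F(b)$. Let $\loc(a/b)$ be the smallest closed variety through $a$ that is defined over the algebraic closure of $\F(b)$. It is irreducible of dimension $\td(a/b)$. A \textit{parameter} of a variety is a tuple that generates its field of definition.

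An automorphism that fixes $\F(a,b)$ fixes $\loc(a/b)$. So the parameter of $\loc(a/b)$ is purely inseparable over $\F(a,b)$. Hence, loci formed from a generic point of $Y_i$ specialize, at almost all rational points of $Y_i$, to geometrically irreducible varieties over $\F_q$ of the same dimension. Put $D_x=\{y:(x,y)\in D\}$.

\begin{Lemma}\label{lem:C}
Let $(x_1,\ldots,x_r)$ be a generic point of $Y_r$, and let $I\subsetneq[r]$. Then $C_I=\loc(x_l/x_I)$ has dimension $N-|I|$ and does not depend on $l\notin I$. If $|I|\leq r-2$, then $C_I\not\subseteq D_{x_l}$ for $l\notin I$.
\end{Lemma}
\begin{proof}
Put $i=|I|$. The dimension is $e_{i+1}-e_i=N-i$. For the rest, we may assume $i\leq r-2\leq j$. By Lemma \ref{lem:Y}, for almost all $K\in Y_i(\F_q)$ the fiber of $Y_{i+1}$ over $K$ has $(1+o(1))q^{N-i}$ rational points, and these agree with the set $U_i$ in $\Gamma$ up to a negligible set. Two different loci would specialize to two components of this fiber with $(1+o(1))q^{N-i}$ points each, which is impossible. If $C_I\subseteq D_{x_l}$, then $C_I\times C_I\subseteq D$, as $x_l$ is generic in $C_I$. Then almost all pairs in $U_i$ are adjacent, contradicting $\|B_{U_i}\|=o(1)$.
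\end{proof}

For $1\leq m\leq j+1$, take a generic point $(x_1,\ldots,x_{m+1})$ of $Y_{m+1}$, let $\kappa$ be a parameter of $C_{[m]}$, and put
\[
 b_m=\td(x_m/\kappa,x_{[m-1]}).
\]
By symmetry, $b_m=\td(x_l/\kappa,x_{[m]\setminus\{l\}})$ for every $l\in[m]$. In the warm-up, $b_m=m-1$.

\begin{Lemma}\label{lem:twins}
We have $b_1\leq\dots\leq b_{j+1}$. For a suitable constant $c_0$, in both runs we can a.a.s.\ discard a proportion $o(1)$ of $U_j$ so that every remaining vertex has $O(q^{b_{j+1}})$ twins.
\end{Lemma}
\begin{proof}
Let $m\leq j$, and take a generic point of $Y_{m+2}$. Let $\kappa,\kappa'$ be parameters of $C_{[m]},C_{[m+1]}$. By Lemma \ref{lem:C}, $C_{[m+1]}$ is a component of $C_{[m]}\cap D_{x_{m+1}}$. So $\kappa'$ is algebraic over $\F(\kappa,x_{m+1})$, and
\[
 b_{m+1}\geq\td(x_m/\kappa,x_{[m-1]},x_{m+1})=b_m .
\]
The equality holds because $x_{m+1}$ is generic over $x_{[m]}$ in a variety defined over $\F(\kappa)$.

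Now let $m=j+1$. We shrink $Y_m$ to a dense open subset in three ways. First, we remove the closures of all nondominant projections of rational components of $E_{m+1}$. Second, we arrange that the fibers of $Y_{m+1}$ have pure dimension $N-m$, and that those of the other remaining components have smaller dimension. Third, the components of the fibers of $Y_{m+1}$ are generically parametrized by the locus of $(x_{[m]},\kappa)$, which is generically finite over $Y_m$. Forgetting $x_m$ is a map on this locus with generic fiber dimension $b_m$. We arrange that all its fibers have dimension at most $b_m$.

Put $K=(v_1,\ldots,v_j)$ and keep those $x\in U_j$ for which $(K,x)$ lies in the open subset. By Lemma \ref{lem:Y}, these are a.a.s.\ almost all. Two such vertices $x,y$ have $O(q^{N-m-1})=O(p^2|U_j|)$ common neighbors in the remaining set, unless the fibers of $Y_{m+1}$ over $(K,x)$ and $(K,y)$ share a component. Each fiber has boundedly many components. Thus, for given $x$, this happens for $O(q^{b_m})$ vertices $y$.
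\end{proof}

\begin{Proposition}\label{prop:product}
Let $m=j+1$ and $b=b_m\geq1$. Then $2b\leq N$, and there are sets $Z_1,\ldots,Z_m\subseteq V(G)$ of size $\Theta(q^b)$ such that a positive proportion of the tuples in $Z_1\times\dots\times Z_m$ are cliques of $G$.
\end{Proposition}
\begin{proof}
Take a generic point of $Y_{m+1}$, and let $C=C_{[m]}$, with parameter $\kappa$. For $I\subseteq[m]\setminus\{1\}$, put $\Lambda(I)=\loc(x_1/\kappa,x_I)$. These varieties shrink as $I$ grows, and the smallest has dimension $b$.

As $C\subseteq D_{x_1}$, we have $\Lambda(\emptyset)\times C\subseteq D$. Specializing gives a complete bipartite subgraph of $\Gamma$. By the expander-mixing lemma, the product of the sizes of its sides is $O(q^{N-1})$. Since $\dim C=N-m$, this means
\begin{align}
 \dim\Lambda(\emptyset)\leq m-1.\label{eq:bessel}
\end{align}
In particular, $b\leq m-1$. Also $b\leq\dim C_{[m-1]}=N-m+1$, so $2b\leq N$.

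Put $I_0=\{3,\ldots,m\}$ and $I_1=I_0\cup\{2\}$. We claim that $\Lambda(I_0)\subseteq D_{x_2}$. Otherwise, by symmetry, $\Lambda(I)\not\subseteq D_{x_l}$ whenever $l\notin I\cup\{1\}$. As $\Lambda(I\cup\{l\})\subseteq D_{x_l}$, the dimension then drops with each of the $m-1$ indices added to $I$. This gives $\dim\Lambda(\emptyset)\geq b+m-1$, contradicting \eqref{eq:bessel}.

Next we show that $\Lambda(I_0)=\Lambda(I_1)$. Let $x'$ be generic in $\Lambda(I_0)$ over $x_{[m+1]}$. Then $x'\in C_{I_0}\cap D_{x_2}$, so $\td(x'/x_{I_1})\leq N-m+1$ by Lemma \ref{lem:C}. The variety $C_{I_1}$ is not contained in $D_{x_1}$, hence not in $D_{x'}$. As $C\subseteq C_{I_1}\cap D_{x'}$, comparing dimensions shows that $C$ is a component of this intersection. So $\kappa$ is algebraic over $\F(x_{I_1},x')$. It is also algebraic over $\F(x_{I_1},x_1)$. Therefore,
\begin{align*}
 \td(\kappa/x_{I_1})+\dim\Lambda(I_0)&=\td(x'/x_{I_1})\\
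 &\leq N-m+1=\td(x_1/x_{I_1})=\td(\kappa/x_{I_1})+b .
\end{align*}
Thus, $\dim\Lambda(I_0)\leq b$, and the two varieties coincide.

Put $P_i=\loc(x_i/\kappa,x_{[m]\setminus\{i\}})$, and let $\pi$ consist of $\kappa$ and parameters of $P_1,\ldots,P_m$. By the previous paragraph and symmetry, $P_i$ does not change if we omit one more $x_l$ from its definition. Hence, $\pi$ is algebraic over $\F(\kappa,x_{[m]\setminus\{l\}})$ for every $l$. It follows that
\[
 \td(x_l/\pi,x_{[l-1]})\geq\td(x_l/\pi,x_{[m]\setminus\{l\}})=b .
\]
Summing over $l$ shows that $\pi$ has transcendence degree at most $e_m-mb$ over $\F$.

Now specialize. For almost all points of $Y_{m+1}(\F_q)$, the first $m$ coordinates lie in one of $O(q^{e_m-mb})$ products $P_1\times\dots\times P_m$ of $b$-dimensional varieties. By Lemma \ref{lem:Y}, these products together contain $\Omega(q^{e_m})$ cliques of $G$. One of them contains $\Omega(q^{mb})$ cliques. For this product, put $Z_i=P_i\cap V(G)$. Each $Z_i$ has size $O(q^b)$ by (A), and hence size $\Theta(q^b)$.
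\end{proof}

\section{Cliques of size $N-350$}\label{sec:end}

The sets $Z_i$ are so large that they meet the common neighborhood of a typical further clique.

\begin{Proposition}\label{prop:extend}
If $b\geq9$ in Proposition \ref{prop:product}, then $G$ contains $K_{m+b-8}$.
\end{Proposition}
\begin{proof}
Put $s=b-8$, and let $\epsilon>0$ be a small constant. Apply Szemer\'edi's regularity lemma \cite{KSi} to the $m$-partite graph on disjoint copies of the $Z_i$. Shrinking each $Z_i$ by a constant factor, we may assume that each pair $(Z_i,Z_l)$ has density $d_{il}\geq\alpha$, where $\alpha>0$ does not depend on $\epsilon$, and that the $4$-cycle density of $A-d_{il}$ on this pair is at most $\epsilon$.

Work in $L^2(V)$ for $V=V(G)$. Let $T$ be a uniformly random tuple from a product of at most four of the $Z_i$, repetitions allowed, and put $c(T)=\E f_T$. If $0\leq g=O(q^3)$, then $\sum_x(B_Vg)(x)^2=O(q^7)$ by \eqref{eq:start}. So all but $O(q^{15/2})$ vertices $x$ satisfy
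\[
 |\E\,gW(x,\cdot)-\E g|\leq q^{-1/4}.
\]
The exceptional vertices form a proportion $o(q^{-s})$ of $Z_i$, and they still satisfy $\E\,gW(x,\cdot)=O(q)\,\E g$. Exposing $T$ one vertex at a time, we obtain $\E_T|c(T)^s-1|=o(1)$. As $s\leq N/2-8$, Lemma \ref{lem:count} applies with $a=4$ and $\varepsilon=o(1)$. It gives
\[
 \E_T\Big|\E_{K\in V^s}\,\omega_K\prod_{x\in T}f_K(x)-1\Big|=o(1).
\]

Let $K$ be a uniformly random $s$-clique. Using tuples $T$ of length one and two, we see that a.a.s.\ $f_K$ has average $1+o(1)$ on each $Z_i$. The $4$-cycle density of $A-d_{il}$, with every vertex weighted by $f_K$, is nonnegative. Using tuples of length four, its expectation is at most $\epsilon+o(1)$. By Markov's inequality, there is a clique $K$ such that all sets $Z_i\cap\cN(K)$ are nonempty, and $A-d_{il}$ has $4$-cycle density at most $16m^2\epsilon$ on each pair of them. By the counting lemma for dense graphs, the proportion of cliques in their product is at least
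\[
 \alpha^{\binom m2}-\tbinom m2(16m^2\epsilon)^{1/4}.
\]
This is positive for small $\epsilon$. Any such clique extends $K$ to a $K_{m+s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $N>350$. By \eqref{eq:start}, $\Gamma$ and $G$ have runs of length $0$. Whenever both have runs of length $j$, put
\[
 \theta_j=q^{\,j+b_{j+1}-N+3w}.
\]
Suppose that a.a.s.\ $t(U_j)=O(\theta_j)$ in both runs, as is the case for $j=0$. By Lemma \ref{lem:twins}, we may assume that the proportion of twins in $U_j$ is $O(q^{b_{j+1}-N+j})=O(q^{-3w}\theta_j)$. If $\theta_j\leq q^{-212}$, then Proposition \ref{prop:window} extends both runs by $w$ steps. Since the $b_i$ are nondecreasing, a.a.s.\ $t(U_{j+w})\leq q^w\theta_j\leq\theta_{j+w}$.

We repeat this until $\theta_j>q^{-212}$. Then $m=j+1$ and $b=b_m$ satisfy
\[
 m+b\geq N-342 .
\]
The run in $G$ provides a $K_m$, which suffices if $b\leq8$. If $b\geq9$, then Proposition \ref{prop:extend} provides a $K_{m+b-8}$. In both cases $G$ contains $K_{N-350}$, contrary to our choice of $q$.
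\end{proof}

\section{Conclusion}

The hexagon in \cite{HIV} has dimension $5$, which equals both $2k-3$ and $k+1$ for $k=4$. Theorem \ref{thm:main} shows that, among algebraic graphs, only the second expression has the right growth. It would be interesting to find the true additive constant, and in particular to decide whether $N=7$ is possible for $k=5$.

Section \ref{sec:spec} and Proposition \ref{prop:extend} use no geometry. We needed the hypersurface because two neighborhoods in it either meet in the expected dimension or share a component. For arbitrary graphs, and already for relations of higher codimension, there are intermediate cases that our proof does not handle. We conjecture that every optimally pseudorandom $K_k$-free graph has density $O(n^{-1/(k+o(k))})$.

\end{document}
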